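\documentclass{jpsj3}

\usepackage{txfonts}
\usepackage{bm}

\newcommand{\kB}{k_\mathrm{B}}
\newcommand{\Jv}{J_\mathrm{vis}}
\newcommand{\Jh}{J_\mathrm{hid}}

\title{Dissipative Heat from a Noisy Single Trajectory: Nearly Optimal Evaluation at a Fixed Time Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{
We evaluate the heat dissipation rate of an overdamped system in a tilted periodic potential from $N$ frames of one trajectory, recorded at any fixed time resolution.
The potential, friction, motion blur, and localization error are unknown, and undriven coordinates may be hidden.
An explicit estimator is proved to have an error of $N^{-1/2+o(1)}$.
This exponent is optimal and, when a coordinate is hidden, no estimator attains $N^{-1/2}$ itself uniformly over the models.
For a general periodic force, the estimator converges equally fast to a lower bound on the dissipation rate.
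}

\begin{document}

\maketitle

A particle-tracking experiment yields a list of positions, $\{y_0,y_1,\cdots,y_N\}$, at times $t_n\equiv n\,\Delta t$.
The camera fixes $\Delta t$, each position is blurred and carries a localization error, and the internal coordinates of the molecule are not seen.
Often, the only thing that the experimenter can easily improve is the length of the record.
It is therefore natural to ask whether the heat dissipated in a nonequilibrium steady state (NESS) can be determined by increasing $N$ alone, and how quickly.

Stochastic energetics defines this heat along a fully resolved trajectory \cite{Sekimoto}.
Shinkai decomposed it using the instantaneous diffusion coefficient (IDC), and thereby evaluated the dissipation rate of a one-dimensional NESS without a response measurement \cite{Shinkai}.
That method needs the friction coefficient and error-free positions, and its derivation assumes a small $\Delta t$.
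Force inference \cite{Frishman}, short-time uncertainty relations \cite{ShortTime}, the variance sum rule \cite{VSR}, and its force-free versions \cite{Kinetic} cover many more systems, but they also rest on a short-time limit.
At a fixed $\Delta t$, the generator can be reconstructed for exactly observed scalar diffusions \cite{Gobet} and, under suitable conditions, for finite networks \cite{Bauer}.
For networks, measurement errors can be undone if their matrix is known and invertible, whereas estimators applied directly to the noisy record give lower bounds \cite{Gingrich2026}.
A different route is the fluctuation theorem \cite{Lebowitz}, which has been used to measure the torque of $\mathrm{F}_1$-ATPase \cite{Hayashi} and underlies the effective affinity \cite{Raghu}.
However, it becomes exact only at long lags, where the required backward displacements are exponentially rare and direct estimators break down \cite{Rohwer}.
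In this note, we prove that this long-lag limit can be computed from $o(\ln N)$ short lags, with an error almost as small as that of a sample mean.
To our knowledge, no such guarantee was available for an unknown potential observed through an unknown instrument.

Our system has coordinates $z=(x,w)\in\mathbb{R}^d$, of which $x\in\mathbb{R}^m$ is observed and $w$ is hidden ($1\le m\le d$).
It obeys the It\^o equation
\begin{equation}\label{eq:model}
 \frac{dz}{dt}=Df+\nabla\cdot D+\sqrt{2D}\,\hat{\xi}(t),
\end{equation}
where $\hat{\xi}$ is standard Gaussian white noise, $D(z)$ is $\kB T$ times the symmetric mobility matrix, and $\kB Tf(z)$ is the force.
Both $D$ and $f$ are smooth and periodic in every coordinate, and $z$ modulo the periods is stationary.
The generator is $\mathcal{L}=\nabla\cdot D\nabla+(Df)\cdot\nabla$.
The main case is a tilted periodic potential,
\begin{equation}\label{eq:tilted}
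 \kB Tf=-\nabla U,\qquad U(z)=V(z)-F\cdot x,
\end{equation}
with periodic $V$ and constant $F$.
For $d=1$, every periodic force has this form, including the example of Ref.~\citen{Shinkai}.

The recorded position, which is not reduced modulo the periods, is
\begin{equation}
 y_n=x(t_n)+\varepsilon_n .
\end{equation}
The error, $\varepsilon_n$, is a fixed but unknown function of the path of $z$ during $[t_n,t_{n+1}]$ and of a random variable drawn independently, with the same law, for each frame.
This function is unchanged when the path is shifted by a period.
Thus, any shutter profile is allowed, and the localization error may be biased, non-Gaussian, and dependent on $z$.
Below, $\langle\cdot\rangle$ is the steady-state average and $\langle\cdot\rangle_z$ is the average given $z(0)=z$.
In fixed units, we choose $\Lambda>0$, put $\Theta\equiv[-\Lambda,\Lambda]^m$, and consider the class of all models such that $\Delta t$, the periods, and the eigenvalues of $D$ lie in $[1/\kappa,\kappa]$, and
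\begin{equation}\label{eq:class}
 |f|\le\kappa,\qquad \sup_z\langle e^{8\Lambda|\varepsilon_0|_1}\rangle_z\le\kappa ,
\end{equation}
where $|\cdot|_1$ is the $\ell^1$ norm.
Any system (\ref{eq:model}) observed with motion blur and Gaussian errors belongs to this class for some $\kappa$.
The letters $C$ and $c$ denote positive constants that depend only on $d$, $\kappa$, and $\Lambda$, and may change from line to line.

Let us first decompose the heat dissipation rate.
For $\theta\in\Theta$, identified with $(\theta,0)\in\mathbb{R}^d$, define an operator on periodic functions by
\begin{equation}
 (Pu)(z)\equiv\langle e^{\theta\cdot[x(t_1)-x(0)]}u(z(t_1))\rangle_z .
\end{equation}
Then $P=e^{\Delta t\mathcal{L}_\theta}$, where $\mathcal{L}_\theta\equiv e^{-\theta\cdot x}\mathcal{L}e^{\theta\cdot x}$.
All the following estimates are uniform in $\theta$.
Aronson's theorem \cite{Aronson} gives two-sided Gaussian bounds for the fundamental solution of a uniformly parabolic divergence-form equation with bounded coefficients.
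Its constants depend only on the dimension, the time interval, the ellipticity, and the coefficient bounds.
Hence, the one-frame transition density lies between $ce^{-C|z-z'|^2}$ and $Ce^{-c|z-z'|^2}$.
Summing over periodic images shows that the kernel of $P$ on the unit cell lies between $c$ and $C$, and so does the steady-state density, $\rho$.

By the Perron--Frobenius theorem for positive kernels, $P$ has a unique positive eigenfunction, $\phi$, with $\max\phi=1$.
We write its eigenvalue as $\mu=e^{\lambda(\theta)\Delta t}$.
The kernel bounds give $\phi\ge c$ and $c\le\mu\le C$, and uniqueness gives $\mathcal{L}_\theta\phi=\lambda\phi$.
The Markov kernel $P(z,z')\phi(z')/[\mu\phi(z)]$ is bounded below by $c$, so Doeblin's theorem yields
\begin{equation}\label{eq:gap}
 \|\mu^{-k}P^k-\Pi\|\le C\beta^k\quad(k\ge0),\qquad \beta=1-c .
\end{equation}
Here, $\Pi u$ is $\phi$ times the average of $u/\phi$ over the invariant distribution of that kernel.
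Equation~(\ref{eq:gap}) holds in the supremum norm.
It also holds in $L^2$, which we use from now on, because $P$ is bounded from $L^2$ to $L^\infty$.
In particular, $\lambda$ is the scaled cumulant generating function of the displacement.

The steady current, $\bm{j}\equiv\rho Dh$ with $h\equiv f-\nabla\ln\rho$, is divergence-free.
The mean velocity of $x$ is $v=\int\bm{j}_x$, where integrals run over the cell.
The heat $d'Q=\kB Tf\circ dz$ \cite{Sekimoto} is dissipated at the mean rate
$J=\kB T\int f\cdot\bm{j}=\kB T\int\rho\,h\cdot Dh$.
With $g\equiv\theta+\nabla\ln\phi$, the eigenvalue equation reads $\lambda=\nabla\cdot(Dg)+f\cdot Dg+g\cdot Dg$.
We integrate it against $\rho$ and use $\int g\cdot\bm{j}=\theta\cdot v$ to find $\lambda=\theta\cdot v+\int\rho\,g\cdot Dg$.
Therefore,
\begin{equation}\label{eq:square}
 R(\theta)\equiv\int\rho\,(g+h)\cdot D(g+h)=\lambda(\theta)+\theta\cdot v+\frac{J}{\kB T}.
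\end{equation}
Minimizing over $\theta$ splits $J$ into two nonnegative parts,
\begin{equation}\label{eq:decomp}
 J=\Jv+\Jh,\qquad
 \Jv\equiv\kB T\max_{\theta\in\Theta}[-\theta\cdot v-\lambda(\theta)],\qquad
 \Jh\equiv\kB T\min_{\theta\in\Theta}R(\theta),
\end{equation}
which we call the visible and hidden rates.
If $R(\theta)=0$, then $f=-\theta+\nabla\ln(\rho/\phi)$, which has the form (\ref{eq:tilted}).
Conversely, Eq.~(\ref{eq:tilted}) gives $\mathcal{L}(\rho e^{U/\kB T})=-e^{U/\kB T}\nabla\cdot\bm{j}=0$.
At $\theta=-F/\kB T$, this means that $\phi\propto\rho e^{V/\kB T}$ and $g=-h$.
Thus, \emph{$J=\Jv$ if and only if Eq.~(\ref{eq:tilted}) holds with $F/\kB T\in\Theta$}.
This equality and the bound $\Jv\le J$ are forms of known results \cite{Lebowitz,Gingrich2016,Raghu}.
The new problem is to obtain $\lambda$, far from $\theta=0$, from the record.

Next, we construct the estimator.
The exponential moments of the recorded displacements and their sample values are
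\begin{equation}
 G_k\equiv\langle e^{\theta\cdot(y_k-y_0)}\rangle,\qquad
 \hat{G}_k\equiv\frac{1}{N-k+1}\sum_{n=0}^{N-k}e^{\theta\cdot(y_{n+k}-y_n)} .
\end{equation}
For an integer $1\le K\le N/6$, form the Hankel matrices $H_{ij}\equiv G_{1+i+j}$ and $\hat{H}_{ij}\equiv\hat{G}_{1+i+j}$, with $0\le i,j\le K$.
Using $\bm{e}(s)\equiv(1,s,\cdots,s^K)^\top$, define
\begin{equation}\label{eq:Gamma}
 \Gamma(s)\equiv\bm{e}(s)^\top(\hat{H}^2+N^{-1}I)^{-1}\bm{e}(s).
\end{equation}
Given a threshold $M\ge1$, let $\hat{\mu}(\theta)$ be the largest $s>0$ with $\Gamma(s)\le M^2$, or 1 if there is none.
Our estimator is
\begin{equation}\label{eq:estimator}
 \hat{J}\equiv\kB T\sup_{\theta\in\Theta}[-\theta\cdot\hat{v}-\hat{\lambda}(\theta)],\qquad
 \hat{\lambda}\equiv\frac{\ln\hat{\mu}}{\Delta t},\qquad
 \hat{v}\equiv\frac{y_N-y_0}{N\Delta t}.
\end{equation}
Extracting exponentials from a Hankel matrix is Prony's idea, and related methods are used for transfer matrices in lattice field theory \cite{Wagman}.
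Equation~(\ref{eq:Gamma}) is a regularized form of Capon's function \cite{Capon}.
In our problem, there can be infinitely many exponentials, $P$ need not be self-adjoint or diagonalizable, and the sampling error can grow exponentially with the lag.
We deal in turn with the instrument, the sampling error, and the infinitely many modes.

The instrument enters $G_k$ only through the first and last frames.
Indeed, the Markov property at $t_1$ and $t_k$ gives
\begin{equation}\label{eq:rep}
 G_k=\alpha(P^{k-1}b)\qquad(k\ge1),
\end{equation}
where $b(z)\equiv\langle e^{\theta\cdot\varepsilon_0}\rangle_z$ and $\alpha(u)\equiv\langle e^{\theta\cdot[x(t_1)-y_0]}u(z(t_1))\rangle$.
Equation~(\ref{eq:class}), the Gaussian bound, and the Cauchy--Schwarz inequality give $b\le C$ and $|\alpha(u)|\le C\|u\|$.
Jensen's inequality gives $b\ge c$ and $\alpha(1)\ge c$.
Since $\Pi b\ge c$ and $\alpha$ is positive, it follows that $\alpha(\Pi b)\ge c$.

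To bound the sampling error, take a complex $\theta$ with all $|\theta_i|=2\Lambda$, and put $X_n\equiv e^{\theta\cdot(y_{n+k}-y_n)}$.
Then
\[
 |X_0|^2\le e^{4\Lambda|\varepsilon_0|_1}\,e^{4\Lambda|x(t_k)-x(0)|_1}\,e^{4\Lambda|\varepsilon_k|_1}.
\]
We remove the last factor by conditioning at $t_k$, separate the other two by the Cauchy--Schwarz inequality, and apply the Gaussian bound to each of the $k$ steps.
This gives $\sup_z\langle|X_0|^2\rangle_z\le e^{Ck}$.
Because $X_0$ is determined by time $t_{k+1}$, the supremum-norm version of Eq.~(\ref{eq:gap}) at zero tilt gives $|\mathrm{Cov}(X_0,X_n)|\le e^{Ck}\beta^{n-k-1}$ for $n>k$.
Hence, $\langle|\hat{G}_k-G_k|^2\rangle\le e^{Ck}/N$ for $k\le N/2$.
The difference $\hat{G}_k-G_k$ is holomorphic for $|\theta_i|<4\Lambda$.
By Cauchy's formula, its supremum over $\Theta$ is at most $2^m$ times its mean modulus on the torus $|\theta_i|=2\Lambda$.
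Summing over $k$, we obtain
\begin{equation}\label{eq:Z}
 \langle Z\rangle\le e^{CK},\qquad
 Z\equiv1+\sqrt{N}\max_{1\le k\le2K+1}\,\sup_{\theta\in\Theta}|\hat{G}_k-G_k| .
\end{equation}
The same covariance argument for the increments of $x$, together with $\langle|\varepsilon_n|^2\rangle\le C$, gives $\langle|\hat{v}-v|^2\rangle\le C/N$.

The growth in Eq.~(\ref{eq:Z}) is overcome by the smoothing effect of diffusion.
For $\theta\in\Theta$ and smooth real periodic $u$, integration by parts gives
\begin{align}
 \int u\,\mathcal{L}_\theta u
 &=-\int(\nabla u-\theta u)\cdot D(\nabla u+\theta u)+\int uf\cdot D(\nabla u+\theta u)\nonumber\\
 &\le-c\|\nabla u\|^2+C\|u\|^2 .\label{eq:garding}
\end{align}
We apply the volume argument from the theory of attractors \cite{Temam}.
When $n$ functions evolve under $e^{t\mathcal{L}_\theta}$, the logarithm of the volume that they span has the time derivative $\sum_i\int u_i\mathcal{L}_\theta u_i$, where $\{u_i\}$ is an orthonormal basis of their current span.
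The sum $\sum_i\|\nabla u_i\|^2$ is at least the sum of the lowest $n$ eigenvalues of $-\nabla^2$ on the cell, and the $i$th of these is at least $c(i-1)^{2/d}$.
By Eq.~(\ref{eq:garding}), the derivative is therefore at most $Cn-cn^{1+2/d}$.
The largest factor by which $P$ multiplies an $n$-volume is the product of its first $n$ singular values, so $s_1\cdots s_n\le\exp(Cn-cn^{1+2/d})$.

Let $\mu_1=\mu,\mu_2,\cdots$ be the eigenvalues of $P$, listed with algebraic multiplicity in order of decreasing modulus and padded with zeros if necessary.
Weyl's inequality, $|\mu_1\cdots\mu_n|\le s_1\cdots s_n$, and Eq.~(\ref{eq:gap}) give
\begin{equation}\label{eq:decay}
 s_n,\ |\mu_n|\le C\exp(-c_1n^{2/d}),\qquad |\mu_n|\le\beta\mu\quad(n\ge2),
\end{equation}
where $c_1>0$ is a constant and the first bound holds for all $n\ge1$.

We now show that the polynomial $q(s)\equiv\prod_{n\le K}(s-\mu_n)$ almost annihilates $P$.
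The tool is the Fredholm determinant, whose rapid convergence has also been exploited for known transfer operators \cite{Jenkinson}.
For any trace-class $P$, one has $\det(1-\zeta P)=\prod_n(1-\zeta\mu_n)$, and $\det(1-\zeta P)(1-\zeta P)^{-1}$ is entire, with norm at most $\prod_n(1+|\zeta|s_n)$ \cite{Gohberg}.
The operator $q(P)$ is the coefficient of $\zeta^K$ in
\begin{equation}\label{eq:fredholm}
 (1-\zeta P)^{-1}\prod_{n\le K}(1-\zeta\mu_n)
 =\frac{\det(1-\zeta P)\,(1-\zeta P)^{-1}}{\prod_{n>K}(1-\zeta\mu_n)} .
\end{equation}
Take the radius $r\equiv c_2\exp[c_1(K/4)^{2/d}]$.
For $n>K/2$, both $rs_n$ and $r|\mu_n|$ are at most $Cc_2\exp[-c_1(1-2^{-2/d})n^{2/d}]$.
We fix $c_2$ so small that the sum of these bounds over all $n\ge1$ is at most $1/2$.
On $|\zeta|\le r$, the denominator in Eq.~(\ref{eq:fredholm}) then has modulus at least $1/2$.
The numerator has norm at most $e^{1/2}(1+Cr)^{K/2}$.
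Cauchy's estimate contributes a factor $r^{-K}$, so that
\begin{equation}\label{eq:qP}
 \|q(P)\|\le\exp\left[CK-\tfrac12c_1K(K/4)^{2/d}\right].
\end{equation}
Consequently, there is a constant $A$ such that $\|q(P)\|\le e^{CK}N^{-1/2}$ whenever
\begin{equation}\label{eq:K}
 A(\ln N)^{d/(d+2)}\le K\le N/6,
\end{equation}
which we assume from now on.

The polynomial $q_1(s)\equiv q(s)/(s-\mu)$ keeps only the leading mode.
By Eq.~(\ref{eq:gap}), the inverse of $P-\mu$ on the range of $1-\Pi$ is $-\mu^{-1}\sum_{k\ge0}(\mu^{-k}P^k-\Pi)$, whose norm is at most $C$.
Applying this inverse to $q(P)$, and using Eq.~(\ref{eq:decay}), we find
\begin{equation}\label{eq:q1}
 \|q_1(P)-q_1(\mu)\Pi\|\le e^{CK}N^{-1/2},\qquad
 |q_1(s)|\ge[(1-\beta)\mu]^{K-1}\ge e^{-CK}\quad(s\ge\mu).
\end{equation}
Let $\bm{q},\bm{p}\in\mathbb{C}^{K+1}$ be the coefficient vectors of $q$ and of $p\equiv q_1/[q_1(\mu)\alpha(\Pi b)]$.
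Their norms are at most $e^{CK}$.
By Eq.~(\ref{eq:rep}), $(H\bm{q})_i=\alpha(P^iq(P)b)$ and $(H\bm{p})_i=\alpha(P^ip(P)b)$.
These differ from $0$ and $\mu^i$, respectively, by at most $e^{CK}N^{-1/2}$.
Since $\|\hat{H}-H\|\le(K+1)ZN^{-1/2}$, we obtain
\begin{equation}\label{eq:two}
 \|\hat{H}\bm{q}\|\le e^{CK}ZN^{-1/2},\qquad
 \|\hat{H}\bm{p}-\bm{e}(\mu)\|\le e^{CK}ZN^{-1/2}.
\end{equation}

These two vectors, which the observer need not know, control $\Gamma$ from both sides:
\begin{equation}
 \frac{|q(s)|^2}{\|\hat{H}\bm{q}\|^2+\|\bm{q}\|^2/N}\le\Gamma(s)
 =\min_{\bm{u}\in\mathbb{C}^{K+1}}\left[\|\bm{u}\|^2+N\|\hat{H}\bm{u}-\bm{e}(s)\|^2\right].
\end{equation}
The inequality is the Cauchy--Schwarz inequality, and the equality follows by diagonalizing the real symmetric matrix $\hat{H}$.
We insert $\bm{u}=\bm{p}$ at $s=\mu$, and use $|q(s)|\ge e^{-CK}(s-\mu)$ for $s\ge\mu$.
For some constant $C_1$, this gives
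\begin{equation}
 \sqrt{\Gamma(\mu)}\le e^{C_1K}Z,\qquad
 \sqrt{\Gamma(s)}\ge\frac{\sqrt{N}\,(s-\mu)}{e^{C_1K}Z}\quad(s\ge\mu).
\end{equation}
Suppose that $e^{C_1K}Z\le M$.
The first inequality gives $\hat{\mu}\ge\mu$, and the second then gives $\hat{\mu}\le\mu+M^2N^{-1/2}$, simultaneously for all $\theta\in\Theta$.
By Eq.~(\ref{eq:Z}) and Markov's inequality, the supposition fails with probability at most $e^{CK}/M$.
In addition, $|\hat{v}-v|>MN^{-1/2}$ has probability at most $C/M^2$.
As $\mu\ge c$, we have proved our main result.

\emph{For every model in the class, every $K$ satisfying Eq.~(\ref{eq:K}), and every $M\ge1$, the bounds}
\begin{equation}\label{eq:main}
 \sup_{\theta\in\Theta}|\hat{\lambda}-\lambda|\le\frac{CM^2}{\sqrt{N}},\qquad
 |\hat{J}-\Jv|\le\kB T\,\frac{CM^2}{\sqrt{N}}
\end{equation}
\emph{hold with probability at least $1-e^{CK}/M$.
For a tilted periodic potential with $F/\kB T\in\Theta$, $\Jv$ is the full heat dissipation rate.}

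With the smallest admissible $K$ and $M=e^{2CK}$, Eq.~(\ref{eq:main}) becomes
\begin{equation}\label{eq:rate}
 |\hat{J}-\Jv|\le\kB T\,N^{-1/2}\exp\left[C(\ln N)^{d/(d+2)}\right],
\end{equation}
with a probability that tends to one uniformly over the class.
The constants need not be known.
The choice $K=\lceil\ln N/(\ln\ln N)^2\rceil$ and $M=N^{1/\ln\ln N}$ satisfies Eq.~(\ref{eq:K}) for large $N$ and gives $e^{CK}/M\to0$, whatever $d$ and $\kappa$ are.
Its error is $O(N^{-1/2+2/\ln\ln N})$.
Besides the record, the observer then needs only $\Delta t$, the temperature, and an upper bound on the driving force.
Even the number of hidden coordinates may be unknown.
Since $J=F\cdot v$ under Eq.~(\ref{eq:tilted}), for $m=1$ and fixed $v\ne0$ the ratio $\hat{J}/\hat{v}$ also gives the force or torque at the same rate.

Finally, we use flat potentials to compare the methods and to show how little can be improved.
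Consider a particle with constant friction $\gamma=\kB T/D$, so that $J=\gamma v^2$, and independent Gaussian errors of variance $\sigma_0^2$.
The mean IDC is $D+v^2\Delta t/2+\sigma_0^2/\Delta t$, and the drift diffusion coefficient of Ref.~\citen{Shinkai} is $v^2\Delta t/2$.
The IDC estimate thus tends to $J+\gamma\sigma_0^2/\Delta t^2$.
The irreversibility of the displacement at lag $k$ gives $J/[1+\sigma_0^2/(Dk\Delta t)]$, whose bias decays only as $1/k$ \cite{Gingrich2026}.
In contrast, $G_k=e^{\theta^2\sigma_0^2}\mu^k$, so the error changes only an amplitude and does not affect the limit of $\hat{J}$.

For the lower bounds, let $\Lambda\ge1$, let $\kappa$ be sufficiently large, and put $\Delta t=1$.
We use Le Cam's two-point argument \cite{Tsybakov}.
If the records of two models are within total variation distance $1/2$, any estimator misses $J$ by at least half the difference between the two rates, with probability at least $1/4$, in one of the models.
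It suffices to treat $m=1$ and $d\le2$, because free coordinates can be appended.
First, take $D=1$, no error, and $f=1$ or $1-N^{-1/2}$.
The relative entropy of the records is $1/4$, so their distance is below $1/2$ by Pinsker's inequality.
Since $J=\kB Tf^2$, \emph{no estimator has an error $o(N^{-1/2})$ uniformly over the class}.

A hidden coordinate makes the problem strictly harder.
Let
\begin{equation}
 L\equiv\left\lfloor(\tfrac{1}{20}\ln N)^{1/3}\right\rfloor,\qquad
 \delta\equiv\tfrac15\sqrt{L/N},\qquad \nu_j\equiv e^{-j^2}.
\end{equation}
In model $i=0,1$, the coordinate $x$ has the diffusion coefficient $D_i\equiv1+i\delta$ and the constant force $\kB T/D_i$.
Both models have $v=1$, but their dissipation rates differ by $\kB T\delta/(1+\delta)$.
The hidden coordinate diffuses freely and independently, with unit diffusion coefficient and period $2\pi$.
The error $\varepsilon_n$ is $\psi_i(w(t_n))$ plus an independent standard Gaussian variable.
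We will choose $\psi_i$ so that it masks the change in $D_i$ except at low frequencies.

Put $B(\zeta)\equiv\prod_{j=1}^L(1-\nu_j\zeta)$ and $E(\zeta)\equiv(L+1)^{-1}\sum_{j=0}^L\zeta^j$.
There are real numbers $a_j$ such that, on $|\zeta|=1$,
\begin{equation}\label{eq:partial}
 S(\zeta)\equiv2\delta\left|\frac{B(1)E(\zeta)}{B(\zeta)}\right|^2
 =2\delta+|1-\zeta|^2\sum_{j=1}^La_j\frac{1-\nu_j^2}{|1-\nu_j\zeta|^2}.
\end{equation}
Indeed, $S$ is a ratio of two polynomials of degree $L$ in $\zeta+1/\zeta$, its poles are simple, and $S(1)=2\delta$.
Dividing $S-2\delta$ by $|1-\zeta|^2=2-\zeta-1/\zeta$ thus leaves a proper fraction, with the partial-fraction coefficients
\begin{equation}
 a_j=\frac{2\delta B(1)^2E(\nu_j)E(1/\nu_j)}
 {(1-\nu_j^2)(1-\nu_j)(1-1/\nu_j)\prod_{k\ne j}(1-\nu_k\nu_j)(1-\nu_k/\nu_j)} .
\end{equation}
The denominator is bounded away from zero because $1-\nu_k\nu_j\ge1-e^{-k}$ and $|1-\nu_k/\nu_j|\ge1-e^{-|k-j|}$.
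Also, $E(1/\nu_j)\le e^{L^3}$, so $|a_j|\le C\delta N^{1/20}$.
We define
\begin{equation}
 \psi_i(w)\equiv\sum_{j=1}^L\sqrt{2a_j^{(i)}}\cos jw,\qquad
 a_j^{(1)}\equiv\max(a_j,0),\quad a_j^{(0)}\equiv\max(-a_j,0).
\end{equation}
For large $N$, $|\psi_i|\le CL\delta^{1/2}N^{1/40}\le\sigma\equiv N^{-1/5}$, and both models belong to the class.
The autocovariance of $\psi_i(w(t_n))$ at lag $k\ge0$ is $\chi_k=\sum_ja_j^{(i)}\nu_j^k\le\sigma^2e^{-k}$.
By Eq.~(\ref{eq:partial}), the spectral densities of the recorded increments in the two models differ by exactly $S$.

Suppose for the moment that the errors are replaced by Gaussian sequences with the same covariances.
The record is determined by $x(0)$, which is uniform and independent of everything else, and by the vector $(\varepsilon_0,y_1-y_0,\cdots,y_N-y_{N-1})$.
This vector has the same mean in both models.
Its covariance matrices, $\Sigma_i$, are at least $I/2$, since a linear combination with coefficients $u_n$ has variance at least $(u_0-u_1)^2+2\sum_{n\ge1}u_n^2$.
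For any two such Gaussian laws, the symmetrized relative entropy is $\frac12\mathrm{tr}[\Sigma_0^{-1}(\Sigma_1-\Sigma_0)\Sigma_1^{-1}(\Sigma_1-\Sigma_0)]$.
Pinsker's inequality therefore bounds their distance by the Frobenius norm, $\|\Sigma_1-\Sigma_0\|_\mathrm{F}$.
On the unit circle, $|B|\ge B(1)$ and $|E|\le1$, so $S^2\le4\delta^2|E|^2$.
Parseval's identity gives
\begin{equation}\label{eq:frob}
 \|\Sigma_1-\Sigma_0\|_\mathrm{F}^2\le\frac{4N\delta^2}{L+1}+O(\sigma^4)\le\frac{4}{25}+o(1),
\end{equation}
where $O(\sigma^4)$ accounts for the row and column of $\varepsilon_0$.

It remains to show that the Gaussian replacement costs $o(1)$ in total variation.
Drop the index $i$, put $\tau\equiv\sigma\ln N$, and denote the uniform average over $w$ by an overline.
The one-frame operator of $w$, $W$, has a kernel of at least $1-2\sum_{j\ge1}\nu_j>1/5$ relative to the uniform law.
Thus, $\|Wu\|_\infty\le\frac45\|u\|_\infty$ if $\overline{u}=0$.
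Given $w$, the density of the error at $s$, relative to the standard Gaussian density, is
\[
 \ell_s=e^{s\psi-\psi^2/2}=1+s\psi+\tfrac12(s^2-1)\psi^2+O(\tau^3)\qquad(|s|\le\ln N).
\]
Let $1+u_n$ be the density of $w(t_n)$ given $\varepsilon_0,\cdots,\varepsilon_{n-1}$, relative to the uniform law, and consider histories with all $|\varepsilon_k|\le\ln N$.
As long as $\|u_n\|_\infty\le5\tau$, Bayes' rule gives
\[
 u_{n+1}=W\left[\frac{(1+u_n)\ell_{\varepsilon_n}}{\overline{(1+u_n)\ell_{\varepsilon_n}}}-1\right]
 =W[u_n+\varepsilon_n\psi+O(\tau^2)],
\]
where the remainder has zero mean.
Starting from $u_0=0$, induction and the contraction of $W$ give $\|u_n\|_\infty\le5\tau$ and $u_n=\sum_{k=1}^n\varepsilon_{n-k}W^k\psi+O(\tau^2)$, uniformly in $n$.
The relative conditional density of $\varepsilon_n$ is therefore
\begin{equation}\label{eq:cond}
 \overline{(1+u_n)\ell_s}=1+s\,m_n+\tfrac12(s^2-1)\chi_0+O(\tau^3),\qquad
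 m_n\equiv\sum_{k=1}^n\chi_k\varepsilon_{n-k}.
\end{equation}

The Gaussian law with mean $m_n$ and variance $1+\chi_0$ has the same expansion.
Both laws give $|s|>\ln N$ a probability smaller than any power of $1/N$.
Hence, the integral of the geometric mean of their densities over $|s|\le\ln N$ is $1-O(\tau^6)$.
Integrating out $\varepsilon_N,\cdots,\varepsilon_0$ in turn shows that the Hellinger affinity between the true errors and this Gaussian autoregression is at least $[1-O(\tau^6)]^{N+1}$.
It tends to one because $N\tau^6\to0$.
Let $Y$ be the strictly lower triangular matrix with $\chi_k$ on its $k$th subdiagonal, so that $\|Y\|\le\sigma^2$.
The autoregression has the covariance matrix
\[
 (1+\chi_0)(I-Y)^{-1}(I-Y^\top)^{-1}=(1+\chi_0)I+Y+Y^\top+O(\sigma^4),
\]
with the remainder in operator norm.
This differs from the true covariance by $O(\sqrt{N}\sigma^4)=o(1)$ in Frobenius norm, which justifies the replacement.

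By Eq.~(\ref{eq:frob}), the two records are within distance $2/5+o(1)$.
Consequently, \emph{if $d>m$, then for all large $N$ and every estimator $\tilde{J}$, some model in the class, of the form (\ref{eq:tilted}) with $F/\kB T\in\Theta$, gives}
\begin{equation}\label{eq:lower}
 |\tilde{J}-J|\ge c\,\kB T\,N^{-1/2}(\ln N)^{1/6}
\end{equation}
\emph{with probability at least $1/4$.}
The exponent in Eq.~(\ref{eq:rate}) is thus optimal, and with a hidden coordinate some diverging factor must accompany it.
The exact size of that factor, between Eqs.~(\ref{eq:rate}) and (\ref{eq:lower}), remains open.

For a system driven by a constant force along its observed coordinates, a finite frame rate, an uncalibrated instrument, and passive hidden coordinates together cost no power of $N$ in measuring the dissipation.
This conclusion is asymptotic.
The constants can be large for high barriers or strong driving within one frame, and we have not tested the finite-$N$ performance or the practical choice of $K$ and $M$ numerically.
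Rotary molecular motors observed through a probe are a natural application, because their angle is periodic and their friction is difficult to calibrate.
If hidden coordinates are also driven, Eqs.~(\ref{eq:decomp}) and (\ref{eq:main}) still provide a lower bound on the heat dissipation rate, with the same statistical accuracy.

\end{document}
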